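\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\la}{\lambda}
\newcommand{\tK}{\tilde K}

\begin{document}

\title{Grassmannian vanishing integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We add a second free parameter to the orthogonal and symplectic vanishing
integrals of Rains and Rains--Vazirani. The resulting identities are attached
to the real and quaternionic Grassmannians. They evaluate the integral of a
Koornwinder polynomial against a product of two Koornwinder densities, and
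they imply a multivariate form of Rogers' linearization formula. We also prove
the two conjectures on complex Grassmannians in Rains' \emph{$BC_n$-symmetric
polynomials} that Rains and Vazirani left open. This completes the proof of
the seven vanishing conjectures of that paper.
\end{abstract}

\tableofcontents

\section{Introduction}

An irreducible character of a compact group has a nonzero average over a
symmetric subgroup only for very special highest weights. In \cite[\S8]{R},
Rains conjectured seven analogues of this fact for Macdonald and Koornwinder
polynomials. The two basic ones belong to $U(n)/O(n)$ and $U(2n)/Sp(2n)$, and
are exchanged by conjugation of partitions. To state the orthogonal one, let
$K_\la(;T)$ be the lifted Koornwinder polynomial with parameters
$\pm1,\pm\sqrt t$, and let $I_T$ be the corresponding virtual integral; here
$T$ is an indeterminate standing for $t^{\rm rank}$. Then $I_T(P_\la)$
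vanishes unless $\la=2\mu$, and
\begin{equation}\label{eq:RV}
I_T(P_{2\mu})=
\frac{C^-_\mu(q;q^2,t)}{C^-_\mu(t;q^2,t)}\,
\frac{C^0_\mu(T^2;q^2,t)}{C^0_\mu(qT^2/t;q^2,t)}.
\end{equation}
Rains proved this in several cases, including $\ell(\la)\le1$ and
$\la_1\le4$. Rains and Vazirani \cite{RV} proved it in general, and settled
five of the seven conjectures in all. These integrals have since been given
elliptic analogues \cite{R2}, and have led to bounded Littlewood identities
\cite{RW} and to branching rules for rectangular Macdonald polynomials
\cite{LRW}.

Much less is known when the subgroup is a product of two groups. A remark
following Conjecture~3 of \cite{R} suggests that there should be Koornwinder
integrals for $O(m+n)/O(m)\times O(n)$ and $Sp(2m+2n)/Sp(2m)\times Sp(2n)$,
but no conjecture is formulated. The results we know of concern an $O(1)$
factor or the nonidentity component of an $O(2)$ factor \cite[\S8]{R}, or the
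coset that exchanges two equal factors \cite{RV}. They allow more general
Koornwinder parameters than we do, but each involves just one density.

Our main result, Theorem~\ref{thm:O}, treats two factors of arbitrary ranks.
It says that
\[
G_\la(T_1,T_2)=(I_{T_1}\otimes I_{T_2})\,K_\la(x,y;T_1T_2)
\]
vanishes unless $\la=2\mu$, and that
\begin{equation}\label{eq:main}
G_{2\mu}(T_1,T_2)=
\frac{C^-_\mu(q;q^2,t)}{C^-_\mu(t;q^2,t)}\,
\frac{C^+_\mu(T_1^2T_2^2/t^2;q^2,t)}{C^+_\mu(T_1^2T_2^2/qt;q^2,t)}\,
\frac{C^0_\mu(T_1^2,T_2^2;q^2,t)}{C^0_\mu(qT_1^2/t,qT_2^2/t;q^2,t)}.
\end{equation}
The identity \eqref{eq:RV} is the case $T_2=0$. Conjugating partitions gives
the symplectic version. From that we obtain an explicit expansion for the
product of two rectangular Koornwinder polynomials with parameters
$\pm\sqrt q,\pm\sqrt{qt}$. It reduces to Rogers' linearization formula in one
variable, and to a tensor product decomposition of Okada \cite{O} when $q=t$.

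We also prove the two remaining conjectures of \cite[\S8]{R}, Conjectures~3
and~5, which concern $U(m+n)/U(m)\times U(n)$. Venkateswaran \cite{V} proved
them for $q=0$, and we know of no earlier proof for general $q$. We obtain
Conjecture~3 from a formula for the Macdonald Littlewood--Richardson
coefficients of any two rectangles, and Conjecture~5 from a residue computation
with first-order difference operators.

The proof of \eqref{eq:main} takes \eqref{eq:RV} as an input. We fix $T_1T_2$
and view $G_\la$ as a rational function of $T_1^2$. By \eqref{eq:RV} it has at
most $2\sum_i\lfloor\la_i/2\rfloor$ poles. On the other hand, when
$T_1^2=t^nq^{-2s}$ the functional $I_{T_1}$ is supported on a finite-dimensional
family of specializations, and this produces $2\sum_i\lceil\la_i/2\rceil$ zeros.
So $G_\la=0$ if some part of $\la$ is odd, and otherwise $G_\la$ is determined
up to a function of $T_1T_2$. We find that function from a Pieri recurrence, a
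device used for the same purpose in \cite[\S8]{R}.

Section~\ref{sec:not} fixes notation and states the results we quote.
Section~\ref{sec:deg} finds the zeros, and Section~\ref{sec:OSp} proves the
main theorem and its consequences. Sections~\ref{sec:U} and~\ref{sec:U2} prove
Conjectures~3 and~5; they depend only on Section~\ref{sec:not}.

\section{Notation}\label{sec:not}

We follow \cite{M} and \cite{R}. Let $\Lambda$ be the ring of symmetric
functions over $\F=\mathbb Q(\sqrt q,\sqrt t)$. We write $f([c_k])$ for the
image of $f$ under $p_k\mapsto c_k$, and $f(x,y)\in\Lambda\otimes\Lambda$ for
$f([p_k(x)+p_k(y)])$. The partition $2\mu$ has parts $2\mu_i$, and $\mu^2$
repeats each part of $\mu$ twice. The complement of $\mu$ in the rectangle
$m^n$ is $m^n-\mu$, and $\epsilon_i$ is the $i$th unit vector. A $q$-symbol
$(z;q)$ with no subscript is infinite. Several arguments, or a $\pm$ sign, in a
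$q$-symbol or $C$-symbol denote a product. Expressions such as $a/bc$ mean
$a/(bc)$. In actual integrals we take $0<q,t<1$; then $d\T$ is Haar measure on
the unit torus, and $Z$ is the integral of the density alone.

The $C$-symbols are
\begin{gather*}
C^0_\la(z;q,t)=\prod_{(i,j)\in\la}(1-q^{j-1}t^{1-i}z),\qquad
C^-_\la(z;q,t)=\prod_{(i,j)\in\la}(1-q^{\la_i-j}t^{\la'_j-i}z),\\
C^+_\la(z;q,t)=\prod_{(i,j)\in\la}(1-q^{\la_i+j-1}t^{2-\la'_j-i}z).
\end{gather*}
Omitted bases are always $(q,t)$, and $b_\la=C^-_\la(t)/C^-_\la(q)$. Let
$\mu$ and $\nu=\mu+\epsilon_i$ be partitions of length at most $l$, and put
$w_k=q^{\mu_k}t^{1-k}$. The product formulas of \cite[\S2]{R} give
\begin{align}
\frac{C^0_\nu(z)}{C^0_\mu(z)}&=1-zw_i,\label{eq:box0}\\
\frac{C^+_\nu(z)}{C^+_\mu(z)}&=
\frac{(1-zw_i^2)(1-qzw_i^2)}{1-t^{1-l}zw_i}
\prod_{k\le l,\ k\ne i}\frac{1-zw_iw_k}{1-tzw_iw_k},\label{eq:box+}\\
\frac{C^-_\nu(z)}{C^-_\mu(z)}&=(1-t^{l-1}zw_i)
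\prod_{k<i}\frac{1-zw_k/qw_i}{1-zw_k/qtw_i}
\prod_{i<k\le l}\frac{1-zw_i/tw_k}{1-zw_i/w_k}.\label{eq:box-}
\end{align}

The Macdonald polynomials $P_\la=P_\la(;q,t)$ satisfy the Pieri rule
\cite[\S VI.6]{M}
\begin{equation}\label{eq:pieri}
p_1P_\la=\sum_i\psi_i(\la)P_{\la+\epsilon_i},\qquad
\psi_i(\la)=\prod_{k<i}\varphi(q^{\la_k-\la_i}t^{i-k}),\qquad
\varphi(u)=\frac{(1-u/t)(1-tu/q)}{(1-u)(1-u/q)},
\end{equation}
summed over those $i$ for which $\la+\epsilon_i$ is weakly decreasing. In $N$
variables, $P_\la$ is defined for all dominant weights
$\la_1\ge\dots\ge\la_N$ in $\mathbb Z^N$, and
\begin{equation}\label{eq:laurent}
P_{\la+1^N}(z)=z_1\cdots z_NP_\la(z),\qquad
P_\la(z_1^{-1},\dots,z_N^{-1})=P_{(-\la_N,\dots,-\la_1)}(z).
\end{equation}
We write $\mu\overline\nu$ for the weight
$(\mu_1,\mu_2,\dots,0,\dots,0,\dots,-\nu_2,-\nu_1)$.

Let $\tK_\la(;q,t,T;\mathbf t)$, with $\mathbf t=(t_0,t_1,t_2,t_3)$, be the
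lifted Koornwinder polynomials of \cite[\S7]{R}. The virtual integral
$I_K(f;q,t,T;\mathbf t)$ is the coefficient of $\tK_0=1$ when $f$ is expanded
in this basis. Both are symmetric in the $t_i$. We usually suppress $q,t$, and
put $\tau=t_0t_1t_2t_3$. We shall use the following facts.

\begin{enumerate}
\item[(K1)] \cite[7.1, 7.2, 7.25]{R}. We have
$\tK_\la=P_\la+\sum_{\mu\subsetneq\la}c_{\la\mu}P_\mu$, where
$C^+_\la(T^2\tau/qt^2)c_{\la\mu}\in\F[T,\mathbf t]$. For $T=t^n$ and generic
$\mathbf t$, the functional $I_K$ is the normalized Koornwinder integral of
$f(x_1^{\pm1},\dots,x_n^{\pm1})$. If also $\ell(\la)\le n$, then
$\tK_\la(x_1^{\pm1},\dots,x_n^{\pm1})$ is the Koornwinder polynomial
$K^{(n)}_\la(x)$.

\item[(K2)] \cite[7.5]{R}. We have
$I_K(\tK_\la\tK_\mu)=\delta_{\la\mu}N_\la$, where
\[
N_\la=\frac{C^+_\la(T^2\tau/t^3)\,C^0_\la(T,T\tau/t^2)
\prod_{i<j}C^0_\la(Tt_it_j/t)}
{b_\la\,C^+_\la(T^2\tau/qt^2)\,C^0_{2\la^2}(T^2\tau/t^2)}.
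\]

\item[(K3)] \cite[7.4]{R}. Put
\[
d_k=\frac{(t/t_0)^k+(t/t_1)^k-t_0^k-t_1^k}{1-t^k},\qquad
\eta_k=(-1)^{k-1}\frac{q^{k/2}-q^{-k/2}}{t^{k/2}-t^{-k/2}}.
\]
Then
\begin{align}
\tK_\la(;T;\mathbf t)&=\tK_\la([p_k+d_k];Tt_0t_1/t;t/t_1,t/t_0,t_2,t_3),
\label{eq:refl}\\
\tK_\la([\eta_kp_k];q,t,T;\mathbf t)&=
b_\la^{-1}(t/q)^{|\la|/2}\,
\tK_{\la'}(;t,q,1/T;-\sqrt{qt}/t_0,\dots,-\sqrt{qt}/t_3).\label{eq:dual}
\end{align}
The first of these implies
\begin{equation}\label{eq:reflI}
I_K(f;T;\mathbf t)=I_K(f([p_k-d_k]);Tt_0t_1/t;t/t_1,t/t_0,t_2,t_3).
\end{equation}

\item[(K4)] The expansion of $\tK_\la(;T;tt_0,t_1,t_2,t_3)$ in the basis
$\tK_\nu(;T;\mathbf t)$ involves only $\nu$ for which $\la/\nu$ is a horizontal
strip \cite[7.11]{R}. The expansion of
$\tK_\la([p_k+u^k+u^{-k}];tT;\mathbf t)$ in that basis involves only $\nu$
obtained from $\la$ by removing two successive horizontal strips, possibly
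empty. For $T=t^n$ with $n\ge|\la|$ this is the branching rule in
\cite[end of \S5]{R} and \cite[Theorem 1]{vDE}. It holds for all $T$ because
the coefficients are rational in $T$.

\item[(K5)] \cite[6.1, 6.3, 7.9]{R}. The lifted interpolation polynomials
$\tilde P^*_\nu(;T;c)$ are unitriangular in the monomial basis, with
coefficients in $\F[T^{\pm1},c^{\pm1}]$. For $k\ne0$ put
\[
\pi_k(\kappa)=(cT)^k\sum_i(q^{k\kappa_i}-1)t^{-ki}+c^k\frac{1-T^k}{1-t^k},
\]
and let $\langle\kappa\rangle$ be the specialization
$p_k\mapsto\pi_k(\kappa)+\pi_{-k}(\kappa)$. Then
$\tilde P^*_\nu(\langle\kappa\rangle)=0$ unless $\nu\subset\kappa$. Up to signs
and monomial factors,
\[
\tilde P^*_\nu(\langle\nu\rangle)=C^-_\nu(q)\,C^+_\nu(c^2T^2/t^2),\qquad
I_K(\tilde P^*_\nu(;T;t_0);T;\mathbf t)=
\frac{C^0_\nu(T)\prod_{i=1}^3C^0_\nu(Tt_0t_i/t)}
{C^-_\nu(t)\,C^0_\nu(T^2\tau/t^2)}.
\]

\item[(K6)] \cite[7.22]{R}. We have
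$\tK_\la(x,y;0;\mathbf t)=\sum_\mu P_{\la/\mu}(x)\tK_\mu(y;0;\mathbf t)$.
\end{enumerate}

As in the introduction, we set
\[
K_\la(;T)=\tK_\la(;T;\pm1,\pm\sqrt t),\qquad
I_T(f)=I_K(f;T;\pm1,\pm\sqrt t).
\]
The order of specialization matters here. We first specialize the $t_i$, with
$T$ indeterminate, and only afterwards assign a value to $T$. Our last quoted
result is Conjecture~2 of \cite{R}.

\begin{thm}[Rains--Vazirani \cite{RV}]\label{thm:RV}
$I_T(P_\la)=0$ unless $\la=2\mu$, and in that case \eqref{eq:RV} holds.
\end{thm}

In particular $I_T(p_1)=0$, so that $K_1(;T)=p_1$.

\section{Degenerate Koornwinder integrals}\label{sec:deg}

We begin by locating the support of $I_T$ when $T=t^{n/2}q^{-s}$.

\begin{defn}
Let $n,s\ge0$. An \emph{alphabet of type $(n,s)$} is a sequence
\[
X_k=\sum_{i=1}^nu_i^k+\eta_k\sum_{j=1}^s(v_j^k+v_j^{-k})\qquad(k\ge1),
\]
where the $u_i$ and $v_j$ are nonzero elements of an extension of $\F$ and the
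multiset $\{u_1,\dots,u_n\}$ is stable under inversion. That multiset is then
a union of pairs $\{u,u^{-1}\}$ and single letters $\pm1$. The alphabet is
\emph{paired} if no single letters are needed. We say that $f$ \emph{vanishes
on} $X$ if $f([X_k])=0$.
\end{defn}

The first lemma is a $BC$ form of the interpolation argument that Sergeev and
Veselov \cite{SV} use for super Macdonald polynomials.

\begin{lem}\label{lem:generic}
Let $l,s\ge0$, let $t_1,t_2,t_3\in\F^*$, and let $c$ be an indeterminate. If
$f$ vanishes on every paired alphabet of type $(2l,s)$, then
$I_K(f;t^lq^{-s};c,t_1,t_2,t_3)=0$.
\end{lem}

\begin{proof}
Put $T=t^lq^{-s}$, and let $\kappa$ be a partition with $\kappa_{l+1}\le s$.
Write $l_j=\max(\kappa'_j,l)$. Summing the part of the diagram below row $l$
by columns gives
\[
\sum_{i>l}(q^{k\kappa_i}-1)t^{-ki}
=-\frac{1-q^k}{1-t^k}\sum_{j=1}^sq^{k(j-1)}(t^{-kl_j}-t^{-kl}).
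\]
Insert this in $\pi_k(\kappa)$. The terms not involving $\kappa_i$ or $l_j$
add up to $c^k(1-T^kq^{ks}t^{-kl})/(1-t^k)=0$. Hence
\[
\pi_k(\kappa)=\sum_{i=1}^l(cTq^{\kappa_i}t^{-i})^k
+\eta_k\sum_{j=1}^s\bigl(-\sqrt{q/t}\,cTq^{j-1}t^{-l_j}\bigr)^k.
\]
Since $\eta_{-k}=\eta_k$, the specialization $\langle\kappa\rangle$ is a paired
alphabet of type $(2l,s)$, and $f$ vanishes on it.

Now write $f=\sum_\nu f_\nu\tilde P^*_\nu(;T;c)$. Because $c$ is an
indeterminate, the diagonal values and the denominators in (K5) are nonzero.
Induction on inclusion therefore gives $f_\nu=0$ whenever $\nu_{l+1}\le s$.
Every other $\nu$ contains the box $(l+1,s+1)$. For such $\nu$ we have
$C^0_\nu(T)=0$, so $\tilde P^*_\nu$ has integral zero.
\end{proof}

We cannot simply specialize $c$ in this lemma, since the points we need are
points of indeterminacy of $I_K$. Instead we show that $I_T$ is the average of
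two limits to which the lemma applies. For $s=0$ these correspond to the two
components of $O(n)$, as in \cite[\S8]{R}.

\begin{lem}\label{lem:support}
Let $n,s\ge0$ and $T_0=t^{n/2}q^{-s}$. For every $f$, the function $I_T(f)$ is
regular at $T=\pm T_0$. If $f$ vanishes on every alphabet of type $(n,s)$,
then $I_{T_0}(f)=0$.
\end{lem}

\begin{proof}
The denominator factors in \eqref{eq:RV} that involve $T$ are
$1-q^{2j-1}t^{-i}T^2$. The exponent of $q$ is odd, so none of them vanishes at
$\pm T_0$. This proves the first claim.

Put $J_f(T,c)=I_K(f;T;c,1,-1,\sqrt t)$, so that $I_T(f)=J_f(T,-\sqrt t)$. By
(K5), $J_f$ is a Laurent polynomial in $T$ and $c$ divided by a product of
\emph{distinct} factors $1+q^{j-1}t^{-i-1/2}T^2c$, with $i,j\ge1$. Such a
factor vanishes at $(\pm T_0,-\sqrt t)$ only if $(i,j)=(n,2s+1)$. For $n=0$
the function $J_f$ is thus regular at these points, and the second claim
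follows from Lemma~\ref{lem:generic}.

Suppose $n\ge1$. For arbitrary $f$, the function
\[
M(T,c)=\bigl(1+(T/T_0)^2c/\sqrt t\bigr)J_f(T,c)
\]
is regular at $(\pm T_0,-\sqrt t)$. By the first claim it vanishes at both
points. Hence the limits
\[
A_\pm(f)=\lim_{z\to1}J_f(\pm T_0,-z\sqrt t)
\]
exist. Let $M_1$ and $M_2$ be the values of $T\partial_TM$ and $c\,\partial_cM$
at $(T_0,-\sqrt t)$. L'H\^opital's rule gives
\begin{equation}\label{eq:limits}
I_{T_0}(f)=-\tfrac12M_1,\qquad A_+(f)=-M_2,\qquad
\lim_{z\to1}J_f(zT_0,-\sqrt t/z)=M_2-M_1.
\end{equation}
Applying \eqref{eq:reflI} to the parameters $c$ and $\sqrt t$, we get
\[
J_f(zT_0,-\sqrt t/z)=J_{f([p_k-d_k])}(-T_0,-z\sqrt t),\qquad
d_k=(-\sqrt t)^k\,\frac{z^k-z^{-k}}{1-t^k}.
\]
Here $f([p_k-d_k])-f$ is a finite combination of fixed symmetric functions,
with coefficients that tend to $0$ as $z\to1$. So the last limit in
\eqref{eq:limits} is $A_-(f)$, and
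\[
I_{T_0}(f)=\tfrac12\bigl(A_+(f)+A_-(f)\bigr).
\]

It now suffices to show that $J_f(\pm T_0,c)=0$ when $f$ vanishes on all
alphabets of type $(n,s)$. Applying \eqref{eq:reflI} to the pairs $(1,-1)$,
$(1,\sqrt t)$ and $(-1,\sqrt t)$ in turn gives
\begin{align*}
J_f(T,c)&=I_K(f([p_k+1+(-1)^k]);-T/t;c,t,-t,\sqrt t)\\
&=I_K(f([p_k+1]);T/\sqrt t;c,t,-1,\sqrt t)\\
&=I_K(f([p_k+(-1)^k]);-T/\sqrt t;c,1,-t,\sqrt t).
\end{align*}
If $n$ is even, Lemma~\ref{lem:generic} applies to the definition of $J_f$ at
$T_0$, and to the first line at $-T_0$. If $n$ is odd, it applies to the second
line at $T_0$, and to the third at $-T_0$.
\end{proof}

\begin{lem}\label{lem:branch}
Let $X$ be an alphabet of type $(n,s)$, and let $T$ be an indeterminate. Then
$K_\la([p_k+X_k];t^{n/2}q^{-s}T)$ is a linear combination of those $K_\nu(;T)$
for which $\nu_i\ge\la_{i+n}-2s$ for all $i$.
\end{lem}

\begin{proof}
We may adjoin $X$ one piece at a time, so there are three cases.

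For a single letter $\delta=\pm1$, equation \eqref{eq:refl} gives
\[
K_\la([p_k+\delta^k];\sqrt t\,T)
=\tK_\la(;T;\delta t,\delta\sqrt t,-\delta,-\delta\sqrt t).
\]
The first part of (K4) then gives $\nu_i\ge\la_{i+1}$.

For $X_k=u^k+u^{-k}$, the second part of (K4) gives $\nu_i\ge\la_{i+2}$.

For $X_k=\eta_k(v^k+v^{-k})$, apply the second part of (K4) with $q$ and $t$
exchanged, and transport it by \eqref{eq:dual}. This expands
$K_\la([p_k+X_k];T/q)$ in those $K_\nu(;T)$ for which $\nu$ is obtained by
removing two vertical strips. Thus $\nu_i\ge\la_i-2$.
\end{proof}

For $f\in\Lambda\otimes\Lambda$, write
$\mathcal I(f)=(I_{T_1}\otimes I_{T_2})(f)$, with $I_{T_1}$ acting on $x$ and
$I_{T_2}$ on $y$.

\begin{prop}\label{prop:zeros}
Let $g\in\Lambda$, and let $\kappa,\la$ be partitions with
$\la_{n+1}>2s+\kappa_1$. Then
\[
\mathcal I\bigl(g(x)K_\kappa(y;T_2)K_\la(x,y;T_1T_2)\bigr)
\]
vanishes at $T_1=t^{n/2}q^{-s}$, identically in $T_2$.
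\end{prop}

\begin{proof}
Since $T_2$ is an indeterminate, (K1) shows that $K_\la(;T_1T_2)$ is regular at
this value of $T_1$. Apply $I_{T_2}$ first, to obtain a symmetric function $f$
of $x$. If $x$ is specialized to an alphabet of type $(n,s)$, then by
Lemma~\ref{lem:branch} the last factor becomes a combination of
$K_\nu(y;T_2)$ with $\nu_1>\kappa_1$. By (K2), $f$ vanishes on every such
alphabet. Now apply Lemma~\ref{lem:support}, whose proof is unchanged over the
field $\F(T_2)$.
\end{proof}

\section{Orthogonal and symplectic Grassmannians}\label{sec:OSp}

\begin{thm}\label{thm:O}
For every partition $\la$, the integral
$G_\la(T_1,T_2)=\mathcal I(K_\la(x,y;T_1T_2))$ vanishes unless $\la=2\mu$. In
that case it is given by \eqref{eq:main}.
\end{thm}

\begin{proof}
Put $T=T_1T_2$, $a=T_1^2$ and $b=T_2^2=T^2/a$. We work with rational functions
of $a$ over $\F(T)$. Identify the box $(i,j)$ with the monomial
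$\zeta=q^{2j-2}t^{1-i}$, and set
\[
\rho(u)=\frac{1-u}{1-qu/t},\qquad
R_\mu(a)=\prod_{\zeta\in\mu}\rho(a\zeta)
=\frac{C^0_\mu(a;q^2,t)}{C^0_\mu(qa/t;q^2,t)}.
\]
Let $V(\mu,\nu)$ be the $\F(T)$-span of the products $R_\alpha(a)R_\beta(b)$
with $\alpha\subset\mu$ and $\beta\subset\nu$. If $\Phi\in V(\mu,\nu)$, then
\[
\Phi\cdot C^0_\mu(qa/t;q^2,t)\,C^0_\nu(qb/t;q^2,t)
\]
is a Laurent polynomial in $a$ with exponents between $-|\nu|$ and $|\mu|$. As
$\zeta$ ranges over all boxes, the points $a=1/\zeta$ and $b=1/\zeta$ are
distinct, and none is a pole of $\Phi$. Counting roots gives the following.

\begin{quote}
$(*)$ If $\Phi\in V(\mu,\nu)$ vanishes at $a=1/\zeta$ for all $\zeta\in\mu$
and at $b=1/\zeta$ for all $\zeta\in\nu$, then $\Phi$ is an $\F(T)$-multiple of
$R_\mu(a)R_\nu(b)$. If it also vanishes at $a=1/\zeta$ for some
$\zeta\notin\mu$, then $\Phi=0$.
\end{quote}

\emph{Vanishing.} Define partitions $\mu\subset\nu$ by
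$\mu_i=\lfloor\la_i/2\rfloor$ and $\nu_i=\lceil\la_i/2\rceil$. By (K1),
$K_\la(x,y;T)$ is an $\F(T)$-combination of products $P_\alpha(x)P_\beta(y)$
with $\alpha,\beta\subset\la$. Theorem~\ref{thm:RV} then gives
$G_\la\in V(\mu,\mu)$.

If $\zeta=(i,j)\in\nu$, then $\la_i>2(j-1)$. Proposition~\ref{prop:zeros}, with
$n=i-1$, $s=j-1$, $g=1$ and $\kappa=0$, shows that $G_\la$ vanishes at
$a=1/\zeta$. By symmetry it also vanishes at $b=1/\zeta$. So $(*)$ gives
$G_\la=0$ unless $\nu=\mu$, that is, unless $\la=2\mu$. It also gives
\begin{equation}\label{eq:shape}
G_{2\mu}=h_\mu R_\mu(a)R_\mu(b),\qquad h_\mu\in\F(T).
\end{equation}

\emph{A recurrence for $h_\mu$.} Let $\mu$ and $\nu=\mu+\epsilon_i$ be
partitions, and take $\la=2\mu+\epsilon_i$, so that $\mu$ and $\nu$ have the
same meaning as before. Consider
\[
\Phi=\mathcal I\bigl(p_1(x)K_\la(x,y;T)\bigr).
\]
By \eqref{eq:pieri}, the argument above gives $\Phi\in V(\nu,\mu)$.
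Proposition~\ref{prop:zeros} with $g=p_1$ and $\kappa=0$ gives zeros at
$a=1/\zeta$ for $\zeta\in\nu$. The same proposition with $x$ and $y$ exchanged,
$g=1$ and $\kappa=(1)$ gives zeros at $b=1/\zeta$ for $\zeta\in\mu$. By $(*)$
and symmetry there is a $\gamma\in\F(T)$ such that
\begin{equation}\label{eq:XY}
\mathcal I\bigl(p_1(x)K_\la\bigr)=\gamma R_\nu(a)R_\mu(b),\qquad
\mathcal I\bigl(p_1(y)K_\la\bigr)=\gamma R_\mu(a)R_\nu(b).
\end{equation}

We compute the sum of these two integrals in a second way, by expanding
$p_1K_\la$ in the $K_\kappa(;T)$. Only $\kappa$ with all parts even contribute.
By (K2), the coefficient of $K_\kappa$ in $p_1K_\la$ is $N_\la/N_\kappa$ times
the coefficient of $K_\la$ in $p_1K_\kappa$. Since $|\la|$ is odd, degree
considerations force $|\kappa|=|\la|\pm1$. Comparing top-degree terms and using
\eqref{eq:pieri}, we find that the contributing terms are
\[
\psi_i(\la)K_{2\nu}+\psi_i(2\mu)\frac{N_\la}{N_{2\mu}}K_{2\mu}.
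\]
From now on let $\zeta=q^{2\mu_i}t^{1-i}$ be the box $\nu/\mu$. Using
\eqref{eq:shape} and \eqref{eq:XY}, and cancelling $R_\mu(a)R_\mu(b)$, we get
\[
\gamma\bigl(\rho(a\zeta)+\rho(b\zeta)\bigr)
=\psi_i(\la)h_\nu\,\rho(a\zeta)\rho(b\zeta)
+\psi_i(2\mu)\frac{N_\la}{N_{2\mu}}h_\mu.
\]
Put $\theta=T^2\zeta^2=(a\zeta)(b\zeta)$. The value at $a\zeta=1$ gives
$\gamma\rho(\theta)=\psi_i(2\mu)h_\mu N_\la/N_{2\mu}$, and the residue at
$a\zeta=t/q$ gives $\gamma=\psi_i(\la)h_\nu\,\rho(q\theta/t)$. Hence
\begin{equation}\label{eq:rec}
\psi_i(\la)\,\frac{1-\theta}{1-q^2\theta/t^2}\,h_\nu
=\psi_i(2\mu)\,\frac{N_\la}{N_{2\mu}}\,h_\mu.
\end{equation}

\emph{Solving the recurrence.} We have
$C^0_\kappa(\pm z)=C^0_\kappa(z^2;q^2,t^2)$ and
$C^0_{2\kappa^2}(z)=C^0_\kappa(z,qz,z/t,qz/t;q^2,t^2)$. At the parameters
$\pm1,\pm\sqrt t$, formula (K2) therefore becomes
\[
N_\kappa=b_\kappa^{-1}\,\frac{C^+_\kappa(T^2/t^2)}{C^+_\kappa(T^2/qt)}\,
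\frac{C^0_\kappa(T^2,T^2/t;q^2,t^2)}{C^0_\kappa(qT^2/t,qT^2/t^2;q^2,t^2)}.
\]
The quantities $w_k$ in \eqref{eq:box+} are the same for $2\mu$ with bases
$(q,t)$ as for $\mu$ with bases $(q^2,t)$. Thus
\[
\frac{C^+_\la(z)}{C^+_{2\mu}(z)}
=\frac{1-qz\zeta^2}{1-q^2z\zeta^2}\,
\frac{C^+_\nu(z;q^2,t)}{C^+_\mu(z;q^2,t)}.
\]
With $H_\mu=C^+_\mu(T^2/t^2;q^2,t)/C^+_\mu(T^2/qt;q^2,t)$, we obtain
\[
\frac{b_\la N_\la}{b_{2\mu}N_{2\mu}}
=\frac{H_\nu}{H_\mu}\cdot\frac{1-q\theta/t^2}{1-q^2\theta/t^2}
\cdot\frac{1-q\theta/t}{1-\theta/t}
\cdot\frac{(1-\theta)(1-\theta/t)}{(1-q\theta/t)(1-q\theta/t^2)}
=\frac{H_\nu}{H_\mu}\cdot\frac{1-\theta}{1-q^2\theta/t^2}.
\]
The Pieri coefficients in \eqref{eq:rec} are nonzero and independent of $T$,
and $h_0=H_0=1$. By induction, $h_\mu/H_\mu$ is independent of $T$.

Finally set $T_2=0$, which (K1) allows. Then $H_\mu=R_\mu(b)=1$, while (K6)
gives $G_{2\mu}(T_1,0)=I_{T_1}(P_{2\mu})$. Comparison with \eqref{eq:RV} yields
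$h_\mu/H_\mu=C^-_\mu(q;q^2,t)/C^-_\mu(t;q^2,t)$, which is \eqref{eq:main}.
\end{proof}

Conjugation gives the symplectic counterpart.

\begin{thm}\label{thm:Sp}
Define $G^{Sp}_\la(T_1,T_2)$ in the same way as $G_\la(T_1,T_2)$, but with
parameters $\pm\sqrt t,\pm\sqrt{qt}$ in the polynomial and in both integrals.
Then $G^{Sp}_\la=0$ unless $\la=\mu^2$, and
\[
G^{Sp}_{\mu^2}(T_1,T_2)=
\frac{C^-_\mu(qt;q,t^2)}{C^-_\mu(t^2;q,t^2)}\,
\frac{C^+_\mu(qT_1^2T_2^2/t^2;q,t^2)}{C^+_\mu(T_1^2T_2^2/t;q,t^2)}\,
\frac{C^0_\mu(T_1^2,T_2^2;q,t^2)}{C^0_\mu(qT_1^2/t,qT_2^2/t;q,t^2)}.
\]
\end{thm}

\begin{proof}
The substitution $p_k\mapsto\eta_kp_k$ commutes with $f\mapsto f(x,y)$. By
\eqref{eq:dual} it takes the polynomials and integrals with parameters
$(q,t,T;\pm\sqrt t,\pm\sqrt{qt})$ to those with parameters
$(t,q,1/T;\pm1,\pm\sqrt q)$. Hence
\begin{equation}\label{eq:Gdual}
G^{Sp}_\la(T_1,T_2)=b_\la^{-1}(t/q)^{|\la|/2}\,
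\bigl(G_{\la'}(1/T_1,1/T_2)\big|_{q\leftrightarrow t}\bigr),
\end{equation}
which proves the vanishing. For $\la=\mu^2$ we have $\la'=2\mu'$ and
$b_\la=C^-_\mu(t,t^2;q,t^2)/C^-_\mu(q,qt;q,t^2)$. The value now follows from
$C^-_{\mu'}(z;t^2,q)=C^-_\mu(z;q,t^2)$ and the identities
\begin{align*}
\frac{C^0_{\mu'}(1/z;t^2,q)}{C^0_{\mu'}(t/qz;t^2,q)}
&=(q/t)^{|\mu|}\frac{C^0_\mu(z;q,t^2)}{C^0_\mu(qz/t;q,t^2)},\\
\frac{C^+_{\mu'}(1/q^2z;t^2,q)}{C^+_{\mu'}(1/qtz;t^2,q)}
&=(t/q)^{|\mu|}\frac{C^+_\mu(qz/t^2;q,t^2)}{C^+_\mu(z/t;q,t^2)},
\end{align*}
all of which hold box by box.
\end{proof}

For these parameters $\tau=qt^2$, so the denominators in (K1) and (K5) are
nonzero when $T$ is a power of $t$. The order of specialization is then
irrelevant, and the theorem evaluates an ordinary integral. The density is
Macdonald's density of type $C_n$,
\[
\Delta^{(n)}(x)=\prod_{i=1}^n\frac{(x_i^{\pm2};q)}{(tx_i^{\pm2};q)}
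\prod_{i<j}\frac{(x_i^{\pm1}x_j^{\pm1};q)}{(tx_i^{\pm1}x_j^{\pm1};q)}.
\]

\begin{cor}\label{cor:Sp}
For $\ell(\la)\le m+n$,
\[
\frac1Z\int K^{(m+n)}_\la(x_1,\dots,x_m,y_1,\dots,y_n;q,t;
\pm\sqrt t,\pm\sqrt{qt})\,\Delta^{(m)}(x)\Delta^{(n)}(y)\,d\T
=G^{Sp}_\la(t^m,t^n).
\]
In particular, the integral vanishes unless $\la=\mu^2$ with
$\ell(\mu)\le\min(m,n)$.
\end{cor}

The Cauchy identity converts this into a linearization formula.

\begin{cor}\label{cor:Rogers}
Write $\mathcal K_\la=K^{(k)}_\la(z_1,\dots,z_k;q,t;\pm\sqrt q,\pm\sqrt{qt})$.
For $m,n\ge0$ and $N=m+n$,
\begin{multline*}
\mathcal K_{m^k}\,\mathcal K_{n^k}=
\sum_{\mu\subset\min(m,n)^k}(q/t)^{|\mu|}\,
\frac{C^-_\mu(qt;q^2,t)}{C^-_\mu(q^2;q^2,t)}\,
\frac{C^+_\mu(q^{-2N}/t^2;q^2,t)}{C^+_\mu(q^{-2N-1}/t;q^2,t)}\\
\times
\frac{C^0_\mu(q^{-2m},q^{-2n};q^2,t)}{C^0_\mu(q^{1-2m}/t,q^{1-2n}/t;q^2,t)}\,
\mathcal K_{N^k-2\mu}.
\end{multline*}
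\end{cor}

\begin{proof}
Mimachi's identity \cite{Mi} states that
\[
\prod_{i=1}^N\prod_{j=1}^k(z_j+z_j^{-1}-x_i-x_i^{-1})
=\sum_{\la\subset k^N}(-1)^{|\la|}K^{(N)}_\la(x;q,t;\mathbf t)\,
K^{(k)}_{N^k-\la'}(z;t,q;\mathbf t).
\]
Take $\mathbf t=(\pm\sqrt t,\pm\sqrt{qt})$ and integrate as in
Corollary~\ref{cor:Sp}. The left side splits into two integrals, and the same
identity in $m$ and in $n$ variables evaluates them. The result is
\[
K^{(k)}_{m^k}(z;t,q;\mathbf t)\,K^{(k)}_{n^k}(z;t,q;\mathbf t)
=\sum_{\la\subset k^N}G^{Sp}_\la(t^m,t^n)\,K^{(k)}_{N^k-\la'}(z;t,q;\mathbf t).
\]
Now exchange $q$ and $t$. By \eqref{eq:Gdual}, only $\la'=2\mu$ contributes,
with coefficient $b_{2\mu}(q/t)^{|\mu|}G_{2\mu}(q^{-m},q^{-n})$. This is zero
if $\mu_1>\min(m,n)$. To finish, insert \eqref{eq:main} and
$b_{2\mu}=C^-_\mu(t,qt;q^2,t)/C^-_\mu(q,q^2;q^2,t)$.
\end{proof}

\begin{rem}
For $k=1$, the $\mathcal K_m$ are the monic continuous ultraspherical
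polynomials with base $q^2$ and parameter $qt$, and we recover Rogers' formula
\cite[\S8.5]{GR}. For $q=t$, the $\mathcal K_\la$ are symplectic characters and
every coefficient is $1$, as in \cite{O}.
\end{rem}

\section{Unitary Grassmannians}\label{sec:U}

In the unitary case an elementary induction suffices, and it allows each factor
to be twisted by a power of the determinant. For a dominant weight $\la$ and
any $j\in\mathbb Z$, put $\la'_j=\#\{i:\la_i\ge j\}$.

\begin{thm}\label{thm:U}
Let $0\le m\le n$, $N=m+n$ and $d,e\in\mathbb Z$. For a dominant weight
$\la\in\mathbb Z^N$, let $g$ be the coefficient of $P_{d^m}(x)P_{e^n}(y)$ in
$P_\la(x_1,\dots,x_m,y_1,\dots,y_n)$. Then $g=0$ unless
\[
\la_i+\la_{N+1-i}=d+e\ \text{ and }\ \la_i\ge\max(d,e)\quad(1\le i\le m),
\qquad \la_i=e\quad(m<i\le n).
\]
When these conditions hold,
\[
g=\prod_{i=1}^m\Biggl[
\frac{(t^{m+1-i};q)_{\la_i-e}\,(t^{n+1-i};q)_{\la_i-d}}
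{(qt^{m-i};q)_{\la_i-e}\,(qt^{n-i};q)_{\la_i-d}}
\prod_{\la_{N+1-i}<j\le\la_i}
\frac{1-q^{\la_i-j+1}t^{\la'_j-i}}{1-q^{\la_i-j}t^{\la'_j-i+1}}\Biggr].
\]
\end{thm}

\begin{proof}
For partitions, write $P_\alpha P_\beta=\sum_\la f^\la_{\alpha\beta}P_\la$. By
\cite[\S VI.7]{M}, the coefficient of $P_\alpha(x)P_\beta(y)$ in $P_\la(x,y)$
is $f^\la_{\alpha\beta}b_\alpha b_\beta/b_\la$. By the branching rule in the
same section, $P_\la(z,x)$ has degree $\la_1$ in the single variable $z$, with
leading coefficient $P_{\hat\la}(x)$, where $\hat\la=(\la_2,\la_3,\dots)$.
Comparing highest powers of $z$ gives the standard facts
\begin{equation}\label{eq:row}
f^\la_{\alpha\beta}=0\ \text{ if }\la_1>\alpha_1+\beta_1,\qquad
f^\la_{\alpha\beta}=f^{\hat\la}_{\hat\alpha\hat\beta}
\ \text{ if }\la_1=\alpha_1+\beta_1.
\end{equation}

We induct on $m$, the case $m=0$ being trivial. By \eqref{eq:laurent}, adding
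the same integer to $d$, $e$ and all the $\la_i$ changes neither $g$ nor the
assertion. Suppose $g\ne0$, and translate so that $\la_N=0$. Then $P_\la$ is a
polynomial, so $d,e\ge0$, and \eqref{eq:row} gives $\la_1\le d+e$. In
translation-invariant form,
\[
\la_N\le\min(d,e),\qquad\la_1+\la_N\le d+e.
\]
Inverting all variables preserves $g$ and replaces $(\la_1,\la_N,d,e)$ by
$(-\la_N,-\la_1,-d,-e)$. Therefore $\la_1+\la_N=d+e$ and $\la_1\ge\max(d,e)$.

Now assume these two conditions, and again take $\la_N=0$. Then $d,e\ge0$ and
$\la_1=d+e$. Let $\hat g$ be the corresponding coefficient for $(m-1,n-1)$ and
the weight $\hat\la=(\la_2,\dots,\la_{N-1})$. By \eqref{eq:row},
\[
g=\frac{b_{d^m}}{b_{d^{m-1}}}\,\frac{b_{e^n}}{b_{e^{n-1}}}\,
\frac{b_{\hat\la}}{b_\la}\,\hat g
=\frac{(t^m;q)_d\,(t^n;q)_e}{(qt^{m-1};q)_d\,(qt^{n-1};q)_e}
\prod_{j=1}^{\la_1}
\frac{1-q^{\la_1-j+1}t^{\la'_j-1}}{1-q^{\la_1-j}t^{\la'_j}}\;\hat g.
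\]
The factor multiplying $\hat g$ is the term $i=1$ of the stated product. Since
$\hat\la'_j=\la'_j-1$ for $\la_N<j\le\la_1$, the inductive hypothesis supplies
the other terms and the other conditions.
\end{proof}

\begin{rem}
The theorem shows that every nonzero structure constant $f^\la_{d^m,e^n}$ is a
ratio of products of binomials. This is a factorization of the kind predicted
by Stanley \cite{St}; see \cite{MW} for another family. The translation and
inversion symmetries used in the proof are well known; see \cite{BOR}.
\end{rem}

\begin{cor}[Conjecture 3 of \cite{R}]
Let $0\le m\le n$, and let $\la\in\mathbb Z^{m+n}$ be dominant. Then
\[
\frac1Z\int P_\la(x,y)
\prod_{1\le i\ne j\le m}\frac{(x_i/x_j;q)}{(tx_i/x_j;q)}
\prod_{1\le i\ne j\le n}\frac{(y_i/y_j;q)}{(ty_i/y_j;q)}\,d\T
\]
vanishes unless $\la=\mu\overline\mu$ with $\ell(\mu)\le m$. In that case it
equals
\[
\frac{C^-_\mu(q)\,C^+_\mu(qt^{m+n-2})\,C^0_\mu(t^m,t^n)}
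{C^-_\mu(t)\,C^+_\mu(t^{m+n-1})\,C^0_\mu(qt^{m-1},qt^{n-1})}.
\]
\end{cor}

\begin{proof}
By orthogonality \cite[\S VI.9]{M}, the integral is the coefficient $g$ with
$d=e=0$. The $q$-symbols in Theorem~\ref{thm:U} give the ratio of
$C^0$-symbols. The factors with $j\ge1$ have $\la'_j=\mu'_j$, and give the
ratio of $C^-$-symbols. The factors with $j=1-k\le0$ have $\la'_j=N-\mu'_k$,
and give the ratio of $C^+$-symbols.
\end{proof}

\section{A second unitary integral}\label{sec:U2}

The last conjecture concerns a density that couples the two sets of variables.
Put
\[
S(u)=\frac{(u^{\pm1};q^2)}{(qtu^{\pm1};q^2)},\qquad
D(u)=\frac{(qu^{\pm1};q^2)}{(tu^{\pm1};q^2)},\qquad
\sigma(u)=\frac{1-tu}{1-u},
\]
and, for finite sets of variables $x$ and $y$,
\[
W(x;y)=\prod_{i<j}S(x_i/x_j)\prod_{i<j}S(y_i/y_j)\prod_{i,j}D(x_i/y_j).
\]
Directly from the definitions,
\begin{equation}\label{eq:SD}
S(qu)\,\sigma(1/qu)=D(u)(1-tu)(1-t/qu),\qquad
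D(qu)\,\sigma(1/qu)=\frac{S(u)}{(1-u)(1-1/qu)}.
\end{equation}
So a $q$-shift of one variable in effect moves it from one set to the other.
Multiplying the two identities gives
\begin{equation}\label{eq:SD2}
S(qu)D(qu)\,\sigma(1/qu)=S(u)D(u)\,\sigma(u).
\end{equation}

Fix $n\ge1$, $N=2n$ and $z=(x_1,\dots,x_n,y_1,\dots,y_n)$. For a symmetric
Laurent polynomial $f$ in $z$ and $k\in\{0,1\}$, define
\begin{gather*}
L(f)=\int f(z)\,W(x;y)\,d\T,\\
E_kf=\sum_i(qz_i)^k\prod_{j\ne i}\sigma(z_i/z_j)\,f(\dots,qz_i,\dots),\qquad
F_kf=\sum_iz_i^k\prod_{j\ne i}\sigma(z_j/z_i)\,f(\dots,z_i/q,\dots).
\end{gather*}
Here $E_0$ is Macdonald's operator \cite[\S\S VI.3--4]{M}, and $F_0$ is its
conjugate under inversion of the variables. Thus
\begin{equation}\label{eq:eig}
E_0P_\la=\Bigl(\sum_jq^{\la_j}t^{N-j}\Bigr)P_\la,\qquad
F_0P_\la=\Bigl(\sum_jq^{-\la_j}t^{j-1}\Bigr)P_\la.
\end{equation}
Moreover $[E_0,p_1]=(1-q^{-1})E_1$ and $[F_0,p_1]=(q^{-1}-1)F_1$. So all four
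operators preserve symmetric Laurent polynomials, and \eqref{eq:pieri} gives
\begin{equation}\label{eq:EF1}
(E_1-F_1)P_\la=\sum_j\bigl(q^{\la_j+1}t^{N-j}-q^{-\la_j}t^{j-1}\bigr)
\psi_j(\la)P_{\la+\epsilon_j}.
\end{equation}

\begin{lem}\label{lem:EF}
For $k=0,1$ and every symmetric Laurent polynomial $f$, we have
$L(E_kf)=L(F_kf)$.
\end{lem}

\begin{proof}
For fixed $f$ and $q$, both sides are analytic in $|t|<1$. We may therefore
assume that $t=q^{2r+1}$ for an integer $r\ge0$. Then $S$ and $D$ are Laurent
polynomials, and $S(1)=0$.

Let $H_E$ and $H_F$ be $W$ times the terms of $E_kf$ and $F_kf$ in which $x_1$
is shifted. Their only poles on $(\mathbb C^*)^N$ lie along $x_1=y_j$. Write
$\int_\varrho$ for the integral with $|x_1|=\varrho$ and all other variables on
the unit circle.

Since $WE_kf$ is a Laurent polynomial, we may integrate it over $|x_i|=1/q$,
$|y_j|=1$, where each of its terms is regular. Each of the $n$ terms that
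shift an $x_i$ contributes $\int_{1/q}H_E$. Each of the other $n$ terms
contributes $\int_qH_E$, as one sees by exchanging $x$ with $y$ and rescaling
all the radii by $q$. The same applies to $F_k$. Hence
\begin{equation}\label{eq:split}
L(E_kf)-L(F_kf)=2n\Bigl(\int_{1/q}H_E-\int_qH_F\Bigr)
-n\Bigl(\int_{1/q}-\int_q\Bigr)(H_E+H_F).
\end{equation}
We show that both terms on the right vanish.

The second term is a sum of integrals of residues at $x_1=y_j$, and by symmetry
we need only treat $j=1$. Write $v=y_1$, and let $z'=(x',y')$ be the variables
other than $x_1$ and $y_1$. Apart from a common factor $(1-t)D(1)W(x';y')$, the
residues of $H_E\,dx_1/x_1$ and $H_F\,dx_1/x_1$ are
\[
-(qv)^kf(qv,v,z')\prod_{w\in z'}S(v/w)D(v/w)\,\sigma(v/w),\qquad
v^kf(v/q,v,z')\prod_{w\in z'}S(v/w)D(v/w)\,\sigma(w/v).
\]
Both are Laurent polynomials. By \eqref{eq:SD2}, the substitution $v\mapsto qv$
turns the second into the negative of the first. It does not affect constant
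terms, so the two integrals cancel.

In the first term, substitute $x_1=y_0/q$ in $H_E$ and $x_1=qy_0$ in $H_F$.
Both integrals are then over the unit torus. Put
$B=f(x',y_0,\dots,y_n)\,W(x';y_0,\dots,y_n)$. By \eqref{eq:SD},
\begin{align*}
H_E&=B\,y_0^k\,\frac{\prod_{j=2}^n(1-tx_j/y_0)(1-ty_0/qx_j)}
{\prod_{j=1}^n(1-y_j/y_0)(1-y_0/qy_j)},\\
H_F&=B\,(qy_0)^k\,\frac{\prod_{j=2}^n(1-tx_j/qy_0)(1-ty_0/x_j)}
{\prod_{j=1}^n(1-y_j/qy_0)(1-y_0/y_j)}.
\end{align*}
It follows that
$H_E-H_F=(1-q^{-1})B\,
(\operatorname{Res}_{u=y_0}+\operatorname{Res}_{u=qy_0})\,\omega$, where
\[
\omega=u^k\,\frac{\prod_{j=2}^n(1-tx_j/u)(1-tu/qx_j)}
{\prod_{j=0}^n(1-y_j/u)(1-u/qy_j)}\,\frac{du}u.
\]
Both $B$ and $\omega$ are symmetric in $y_0,\dots,y_n$. Averaging the integrand
over permutations of these variables thus gives a multiple of the sum of all
residues of $\omega$ in $\mathbb C^*$. The coefficient of $du/u$ is
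$O(u^{k+2})$ at $0$ and $O(u^{k-2})$ at $\infty$. So $\omega$ is regular at
both points, and the sum of residues is zero.
\end{proof}

\begin{thm}[Conjecture 5 of \cite{R}]
For a dominant weight $\la\in\mathbb Z^{2n}$, the integral
\[
\frac1Z\int P_\la(x,y)
\prod_{1\le i,j\le n}\frac{(qx_i/y_j,qy_i/x_j;q^2)}{(tx_i/y_j,ty_i/x_j;q^2)}
\prod_{1\le i\ne j\le n}
\frac{(x_i/x_j,y_i/y_j;q^2)}{(qtx_i/x_j,qty_i/y_j;q^2)}\,d\T
\]
vanishes unless $\la=\mu\overline\mu$. In that case it equals
\[
\frac{C^-_\mu(q)}{C^-_\mu(t)}\cdot
\frac{C^+_\mu(qt^{2n-2})\,C^0_\mu(t^n,-t^n)}
{C^+_\mu(t^{2n-1})\,C^0_\mu(qt^{n-1},-qt^{n-1})}.
\]
\end{thm}

\begin{proof}
The integral is $L(P_\la)/L(1)$. By continuity we may take $q$ and $t$
algebraically independent. If $L(P_\la)\ne0$, then Lemma~\ref{lem:EF} with
$k=0$ shows that the two eigenvalues in \eqref{eq:eig} are equal. Comparing
coefficients of powers of $t$ gives $\la_j=-\la_{N+1-j}$ for all $j$, which is
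the vanishing claim.

For the values, let $\mu$ and $\nu=\mu+\epsilon_i$ be partitions of length at
most $n$. Put $\la=\mu\overline\nu$ and $i'=N+1-i$, and apply $L$ to
\eqref{eq:EF1}. The left side gives $0$ by Lemma~\ref{lem:EF}. On the right,
only $\la+\epsilon_i=\nu\overline\nu$ and $\la+\epsilon_{i'}=\mu\overline\mu$
survive. Their factors in parentheses are nonzero and opposite, namely
$\pm(q^{\mu_i+1}t^{N-i}-q^{-\mu_i}t^{i-1})$. Therefore
$\psi_i(\la)L(P_{\nu\overline\nu})=\psi_{i'}(\la)L(P_{\mu\overline\mu})$. With
$w_k=q^{\mu_k}t^{1-k}$, formula \eqref{eq:pieri} gives
\begin{equation}\label{eq:ratio}
\frac{\psi_{i'}(\la)}{\psi_i(\la)}
=\frac{\prod_{i<k\le n}\varphi(qw_i/w_k)}{\prod_{k<i}\varphi(w_k/w_i)}
\cdot\prod_{k=1}^n\varphi(qt^{N-1}w_iw_k).
\end{equation}

It remains to check that the stated value obeys the same recurrence. Use
\eqref{eq:box0}--\eqref{eq:box-} with $l=n$, and put
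$\xi=(1-qt^{n-1}w_i)/(1-t^nw_i)$. When $\mu$ is replaced by $\nu$, the first
fraction in the stated value is multiplied by $\xi$ times the first factor of
\eqref{eq:ratio}. The second fraction is multiplied by $\xi^{-1}$ times the
second factor. Since the integral and the stated value are both $1$ at $\mu=0$,
they agree for all $\mu$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BOR} E.~Briand, R.~Orellana and M.~Rosas, \emph{Rectangular
symmetries for coefficients of symmetric functions}, arXiv:1410.8017.

\bibitem{vDE} J.~F. van Diejen and E.~Emsiz, \emph{Branching formula for
Macdonald--Koornwinder polynomials}, J. Algebra \textbf{444} (2015);
arXiv:1408.2280.

\bibitem{GR} G.~Gasper and M.~Rahman, \emph{Basic Hypergeometric Series},
Cambridge University Press, 1990.

\bibitem{LRW} C.-h. Lee, E.~M. Rains and S.~O. Warnaar, \emph{An elliptic
hypergeometric function approach to branching rules}, SIGMA \textbf{16}
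(2020), 142.

\bibitem{M} I.~G. Macdonald, \emph{Symmetric Functions and Hall Polynomials},
2nd ed., Oxford University Press, 1995.

\bibitem{MW} K.~Matveev and Y.~Wei, \emph{Factorization of certain Macdonald
Littlewood--Richardson coefficients}, arXiv:2301.06500.

\bibitem{Mi} K.~Mimachi, \emph{A duality of Macdonald--Koornwinder polynomials
and its application to integral representations}, Duke Math. J. \textbf{107}
(2001), 265--281.

\bibitem{O} S.~Okada, \emph{Applications of minor summation formulas to
rectangular-shaped representations of classical groups}, J. Algebra
\textbf{205} (1998), 337--367.

\bibitem{R} E.~M. Rains, \emph{$BC_n$-symmetric polynomials}, Transform.
Groups \textbf{10} (2005), 63--132; arXiv:math/0112035. Statement numbers
refer to the version dated February 6, 2004.

\bibitem{R2} E.~M. Rains, \emph{Multivariate quadratic transformations and the
interpolation kernel}, SIGMA \textbf{14} (2018), 019.

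\bibitem{RV} E.~M. Rains and M.~Vazirani, \emph{Vanishing integrals of
Macdonald and Koornwinder polynomials}, Transform. Groups \textbf{12} (2007),
725--759; arXiv:math/0606204.

\bibitem{RW} E.~M. Rains and S.~O. Warnaar, \emph{Bounded Littlewood
identities}, Mem. Amer. Math. Soc. \textbf{270} (2021); arXiv:1506.02755.

\bibitem{SV} A.~N. Sergeev and A.~P. Veselov, \emph{Deformed
Macdonald--Ruijsenaars operators and super Macdonald polynomials}, Comm. Math.
Phys. \textbf{288} (2009), 653--675.

\bibitem{St} R.~P. Stanley, \emph{Some combinatorial properties of Jack
symmetric functions}, Adv. Math. \textbf{77} (1989), 76--115.

\bibitem{V} V.~Venkateswaran, \emph{Vanishing integrals for Hall--Littlewood
polynomials}, Transform. Groups \textbf{17} (2012), 259--302; arXiv:1011.4734.

\end{thebibliography}

\end{document}
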